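\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ce}{\mathbf K}
\newcommand{\cf}{\mathbf F}
\newcommand{\wei}{\mathfrak h}
\newcommand{\Wei}{\mathfrak H}
\newcommand{\lk}{L_{\ce}}
\newcommand{\lks}{L_{\ce^*}}
\newcommand{\mom}{v^{\#}}
\newcommand{\cE}{\mathcal E}
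\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\sym}{\nabla^{s}}

\title[Sharp Dafermos' principle]{A necessary and sufficient condition for Dafermos' principle via Brenier's duality scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a class of formally conservative equations that contains the defocusing NLS, NLKG and GKdV equations and the incompressible Euler system, Vorotnikov proved that no subsolution dissipates the total entropy ahead of a strong solution. We determine exactly when this conclusion holds. For every datum of finite entropy, the largest possible dissipation equals the infimum, over the time weights, of the consistency defect of Brenier's dual problem. Dafermos' principle is valid up to the time at which this infimum becomes positive and, under the strong trace condition, fails on every longer interval. We show that the regularity threshold is an Osgood condition, and we prove the weak-strong uniqueness for the dual problem conjectured by Vorotnikov. As applications, we obtain an explicit necessary and sufficient condition for the NLKG equation on the circle with $H^2\times H^1$ data, and we characterize the stationary Euler flows of finite energy that are wild initial data.
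\end{abstract}
\maketitle

Keywords: convex duality, Dafermos' criterion, subsolution, anisotropic Orlicz space, Osgood condition, wild initial data

\textbf{MSC [2020] 35D99, 35L90, 35Q31, 37K58, 49N15}

\section{Introduction}

Weak solutions of an evolution equation need not preserve a formally conserved convex quantity, which we call the \emph{total entropy}. Requiring that it stay below its initial value does not restore uniqueness \cite{DLS}. Dafermos \cite{Daf73} proposed to prefer the solutions that lose entropy at the highest rate. A basic question about this criterion is when it agrees with conservation: for which data, and for how long, can no competitor lose entropy ahead of a conservative solution?

Brenier \cite{Br18} associated a concave maximization problem with the Cauchy problem for the incompressible Euler equations. Vorotnikov extended the construction to other quadratic systems in \cite{V22}, and in \cite{V25} to equations
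\begin{equation}\label{eq}
\p_t v=L(\cf(v)),\qquad v(0)=v_0,
\end{equation}
with a convex matrix flux $\cf$. These include the defocusing NLS, NLKG and GKdV equations. He introduced a weight $\wei(t)$ and showed that, if a strong solution exists and $\wei$ is adapted to it, then the dual value $\mathcal J_\wei(v_0,T)$ equals $K_0\int_0^T\wei$, where $K_0$ is the initial total entropy. From this he deduced \emph{Dafermos' principle} \cite[Theorem 4.3]{V25}: while a strong solution exists, the total entropy $\tilde K$ of a subsolution cannot drop below $K_0$ without having exceeded it before. A counterpart for compressible fluids is proved in \cite{V26}. Both results need a solution for which $L^*\mom$ is bounded from below locally in time, $\mom$ being the entropy variable. Neither gives a necessary condition.

More is known for the Euler equations, where $L^*\mom$ is the symmetric gradient $\sym v$. Weak-strong uniqueness holds if $\sym v\in L^1_tL^\infty_x$ \cite{Lions,BDS}, and there is a version for exponentially integrable $\sym v$ \cite{DIS}. On the other side are the \emph{wild} data, which admit infinitely many weak solutions obeying the energy inequality. De Lellis and Sz\'ekelyhidi \cite{DLS} asked for a characterization of them. Examples are the vortex sheet \cite{Sz}, power-law vortices \cite{Men}, and the classes of $C^{1-\kappa}$ and $W^{1,p}$ fields of Cheskidov, Zeng and Zhang \cite{CZZ}. All these examples miss Lipschitz regularity by a power of the frequency. Very recently, every $L^2$ datum was shown to admit at least one weak solution obeying the energy inequality \cite{GE}.

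In this paper we remove the strong solution from Dafermos' principle and obtain an equivalence. Our main result, Theorem \ref{t:main}, asserts that for every datum of finite entropy
\begin{equation}\label{formula}
\max_{\tilde K\le K_0}\int_0^T(K_0-\tilde K)\,dt
=\inf_{\wei\ge1}\Big(K_0\int_0^T\wei\,dt-\mathcal J_\wei(v_0,T)\Big),
\end{equation}
where the maximum is over subsolutions whose flux may be a measure. Let $T_*$ be the time at which the right-hand side becomes positive. Before $T_*$ there is exactly one competitor, and it is a conservative weak solution. There is also a competitor that satisfies $\tilde K<K_0$ from $T_*$ on. Its flux can be taken integrable under the strong trace condition, which holds for all the equations treated in the applications of \cite{V25}. In that case the conclusion of \cite[Theorem 4.3]{V25} holds on $[0,T]$ if and only if $T\le T_*$.

Strong solutions correspond to the case in which the value zero in \eqref{formula} is attained by a weight and a dual pair. The pair is then unique (Theorem \ref{t:dual}), as conjectured in \cite[Section 6]{V25}. The infimum can also vanish without being attained, and we show that this is governed by an Osgood condition (Theorems \ref{t:nec} and \ref{t:suf}). For example, let $v_0\in L^2(\mathbb T^d)$ be any stationary Euler flow. Let $\lambda_{v_0}(s)$ be the best one-sided Lipschitz constant of a solenoidal field that approximates $v_0$ with error less than $s$ in energy. Then
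\[
v_0\ \text{is wild}\quad\Longleftrightarrow\quad\int_0^1\frac{ds}{s\,(1+\lambda_{v_0}(s))}<\infty
\]
(Theorem \ref{t:stat}). In particular, a shear flow whose vorticity has a singularity $|\log|x_1||^\beta$ is wild exactly when $\beta>1$. No subsolution has to be constructed by hand, since \eqref{formula} supplies one.

Several of our tools come from earlier work. For a fixed weight and without the constraint $\tilde K\le K_0$, absence of a duality gap was proved in \cite{Br18,V26} for the systems considered there. For quadratic fluxes and $\wei\equiv1$, the sharp upper bound on the dual value and weak-strong uniqueness for the dual problem are in \cite[Section 5]{V22}. Convex duality is used to construct and compare generalized solutions in \cite{EL,ELW}. Restarting a generalized solution in order to discard its energy defect is a device of Feireisl and coauthors, cf.\ \cite{BFH,Fei}, and averages of subsolutions are used in \cite{CVY}. Our sufficient conditions combine the relative entropy method \cite{Daf79} with an Osgood argument in the spirit of Yudovich \cite{Yud}.

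Sections \ref{s:orl} and \ref{s:set} fix the function spaces and the setting. Section \ref{s:main} contains the main theorem, and Section \ref{s:dual} treats uniqueness for the dual problem. Section \ref{s:osg} is devoted to the Osgood threshold, and Section \ref{s:app} to the NLKG and Euler equations. Appendix \ref{app} shows how to make a flux integrable.

\section{Preliminaries on Orlicz spaces}\label{s:orl}

Let $\Omega=\mathbb T^d$ have unit volume, let $Q=[0,T]\times\Omega$, and let $(\cdot,\cdot)$ denote the pairing of functions or measures on $\Omega$. We write $f_\ve=\rho_\ve*f$, $0<\ve\le1$, for mollification in $x$, where $\rho$ is a smooth even probability density supported in the unit ball.

Let $\ce:\R^n\to\R_+$ be a strictly convex $C^1$ $N$-function. Assume that $\ce$ and its Legendre transform $\ce^*$ satisfy the $\Delta_2$-condition, that is, $\ce(2y)\lesssim1+\ce(y)$ and likewise for $\ce^*$. The map $y\mapsto y^\#:=\nabla\ce(y)$ is a homeomorphism of $\R^n$ with inverse $\nabla\ce^*$. Convexity and the $\Delta_2$-conditions give
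\begin{equation}\label{delta2}
\ce(y+\eta)\lesssim1+\ce(y)+\ce(\eta),\qquad 1+\ce(y)\asymp1+\ce^*(y^\#).
\end{equation}
Put $\cE(w)=\int_\Omega\ce(w)\,dx$ and $\cE^*(p)=\int_\Omega\ce^*(p)\,dx$. The space $\lk=\{w:\cE(w)<\infty\}$ carries the norm $\|w\|_{\ce}=\inf\{c>0:\cE(w/c)\le1\}$. The spaces $\lks$, $\lk(Q)$ and $\lks(Q)$ are defined in the same way.

We use the following standard facts, see \cite{Gw} and \cite[Section 2]{V25}. The space $\lk$ is separable and reflexive, with dual $\lks$. Mollifications converge in norm. The convex functional $\cE$ is continuous, and its sublevel sets are bounded. Finally, $L^\nu\subset\lks$ for some finite $\nu$. By the Fenchel--Young inequality,
\[
\cD(w,p):=\cE(w)+\cE^*(p)-(w,p)\ge0,
\]
with equality if and only if $p=w^\#$.

\section{The setting}\label{s:set}

Let $L$ be a Fourier multiplier with polynomially bounded symbol that maps symmetric $N\times N$ matrix fields to $\R^n$-valued fields. Differential operators with constant coefficients are the main example. Let $\Lambda$ be a space of symmetric matrices that contains $I$ and all the values of $L^*\varphi$ for smooth $\varphi$. The symbol $\succeq$ stands for the usual order of symmetric matrices, and $\Lambda_+=\{P\in\Lambda:P\succeq0\}$. For a matrix or a matrix-valued measure $\Xi$, we write $\Xi\ge0$ if $\Xi:P\ge0$ for all $P\in\Lambda_+$.

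This order, the trace and $L$ only depend on the orthogonal projection of $\Xi$ onto $\Lambda$. We therefore take all fluxes to be $\Lambda$-valued. The choice $P=I-\Xi/|\Xi|$ shows that
\begin{equation}\label{cone}
\Xi\in\Lambda,\ \Xi\ge0\quad\Longrightarrow\quad|\Xi|\le\tr\Xi\quad\text{and}\quad\Xi\le(\tr\Xi)I.
\end{equation}

\begin{assumption}[Flux]\label{a:flux}
The map $\cf:\R^n\to\Lambda$ has a locally Lipschitz derivative, and $\cf:P$ is nonnegative and convex for each $P\in\Lambda_+$. The entropy $\ce=\frac12\tr\cf-\kappa$, where $\kappa=\frac12\tr\cf(0)$, is as in Section \ref{s:orl}.
\end{assumption}

\begin{assumption}[Conservativity]\label{a:cons}
Either $\Pi$ is the identity, or $\cf(y)=y\otimes y$ and $\Pi$ is a translation invariant orthogonal projector in $L^2$ with $\Pi L=L$. For every smooth $p=\Pi p$,
\begin{equation}\label{cons}
(\cf(\nabla\ce^*(p)),L^*p)=0.
\end{equation}
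\end{assumption}

These assumptions are in force throughout. With $\Pi=\mathrm{Id}$ they follow from those of \cite[Section 3]{V25}; the projector is there to include incompressible fluids. A \emph{datum} is a function $v_0=\Pi v_0\in\lk$, and $K_0:=\cE(v_0)$. We write $D\cf(y)\eta=\sum_l\eta_l\p_l\cf(y)$, and $B:D\cf(y)$ is the vector with components $B:\p_l\cf(y)$. Since $\cf(y)-\cf(y-\eta)\le D\cf(y)\eta\le\cf(y+\eta)-\cf(y)$, we get from \eqref{delta2} and \eqref{cone} that
\begin{equation}\label{growth}
|\cf(y)|\lesssim1+\ce(y),\qquad|D\cf(y)\eta|\lesssim1+\ce(y)+\ce(\eta).
\end{equation}

The next condition, taken from \cite{V25}, is assumed only where stated.

\begin{definition}[Strong trace condition]
There is $c\ge0$ such that, for smooth $\zeta$ and $k\ge0$, the bound $L^*\zeta\succeq-kI$ on $\Omega$ implies $L^*\zeta\preceq ckI$ on $\Omega$.
\end{definition}

It holds whenever $L^*\zeta$ is always trace-free. This is so for the Euler system and for the formulations of the scalar conservation laws, GKdV, NLS and NLKG in \cite{V25}.

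\begin{definition}[Subsolutions and Dafermos' principle]\label{d:sub}
A \emph{subsolution} on $[0,T]$ is a pair $(u,M)\in\lk(Q)\times L^1(Q;\Lambda)$ with $M\ge\cf(u)$ that solves $\p_tu=LM$, $u(0)=v_0$, in the sense of distributions. If $M=\cf(u)$, then $u$ is a \emph{weak solution}. The total entropy of $(u,M)$ is
\[
\tilde K(t)=\tfrac12(M(t),I)-\kappa .
\]
We say that \emph{Dafermos' principle holds on $[0,T]$} if there are no subsolution and no times $0\le t_0<t_1\le T$ such that $\tilde K\le K_0$ a.e.\ on $(0,t_1)$ and $\tilde K<K_0$ a.e.\ on $(t_0,t_1)$.
\end{definition}

The last property is the conclusion of \cite[Theorem 4.3]{V25}.

\begin{definition}[Admissible pairs]
An \emph{admissible pair} on an interval starting at $0$ consists of a weakly continuous curve $u(t)\in\lk$ and a weakly-$*$ measurable family $M(t)$ of $\Lambda$-valued measures on $\Omega$. We require that $M(t)\ge\cf(u(t))\,dx$ and $\tilde K(t)\le K_0$ for a.e.\ $t$, and that
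\begin{equation}\label{weak}
(u(t),\varphi)=(v_0,\varphi)+\int_0^t(M(s),L^*\varphi)\,ds
\end{equation}
for all $t$ and all smooth $\varphi$. A pair on $[0,\infty)$ is called \emph{global}. If $(v,\cf(v))$ is admissible and $\cE(v(t))=K_0$ for all $t$, then $v$ is a \emph{conservative solution}.
\end{definition}

An admissible pair satisfies $\Pi u=u$ and $\cE(u(t))\le\tilde K(t)$ a.e. By lower semicontinuity, $\cE(u(t))\le K_0$ for every $t$. By \eqref{cone}, the equality $\cE(u(t))=\tilde K(t)$ forces $M(t)=\cf(u(t))$. By Jensen's inequality, countable convex combinations of admissible pairs are admissible.

An admissible pair with integrable flux is a subsolution. Conversely, a subsolution with $\tilde K\le K_0$ a.e.\ on $(0,t_1)$ is bounded in $\lk$ there, so it becomes an admissible pair on $[0,t_1]$ after a change on a null set of times.

We now recall the dual problem. A \emph{weight} is a measurable function $\wei$ on $[0,T]$ lying between two positive constants, and $\Wei(t)=\int_t^T\wei$. A \emph{test pair} is $(E,B)\in\lks(Q)\times L^\infty(Q;\Lambda)$ such that
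\[
B=L^*a\quad\text{in distributions},\qquad\text{where }a(t):=-\int_t^TE\,ds.
\]
It is a \emph{dual pair} for $\wei$ if also $\wei I+2B\succeq0$ a.e. In that case we set
\begin{equation}\label{J}
J_\wei(E,B)=(v_0,a(0))+\int_Q\inf_{y\in\R^n}\big[y\cdot E+\wei\ce(y)+\cf(y):B\big]\,dx\,dt\in[-\infty,\infty).
\end{equation}
The bracket equals $y\cdot E+\frac12\cf(y):(\wei I+2B)-\kappa\wei$, so it is convex in $y$. Let $\mathcal J_\wei(v_0,T)$ be the supremum of $J_\wei$ over the dual pairs. Up to the additive constant $\kappa\Wei(0)$, this is the dual problem $\tilde{\mathcal J}(v_0,T)$ of \cite{V25}, with the inner infimum moved under the integral sign.

\begin{definition}[Consistency defect and critical time]
We put
\[
G_\wei(E,B)=\Wei(0)K_0-J_\wei(E,B),\qquad
\cG(v_0,T)=\inf_{\wei\ge1}\big(\Wei(0)K_0-\mathcal J_\wei(v_0,T)\big),
\]
and $T_*=T_*(v_0)=\sup\{T>0:\cG(v_0,T)=0\}$, with $\sup\emptyset=0$.
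\end{definition}

\begin{remark}[Test pairs]
For an admissible pair or a subsolution we have $u_\ve(t)=(v_0)_\ve+\int_0^tLM_\ve\,ds$. The product rule gives, for every test pair,
\begin{equation}\label{product}
\int_0^t\big[(u_\ve,E)+(M_\ve,B)\big]ds=(u_\ve(t),a(t))-((v_0)_\ve,a(0)).
\end{equation}
If $M$ is integrable, we may take $t=T$ and let $\ve\to0$ to obtain $\int_0^T[(u-v_0,E)+(M,B)]\,dt=0$. Hence the subsolutions and weak solutions of Definition \ref{d:sub} are those of \cite{V25}.
\end{remark}

\section{Maximal dissipation and Dafermos' principle}\label{s:main}

To a weight and a dual pair we attach the functions
\begin{equation}\label{pz}
p(t)=\frac{\Pi a(t)}{\Wei(t)},\qquad z(t)=\nabla\ce^*(p(t)),\qquad0\le t<T.
\end{equation}

\begin{lemma}\label{l:chain}
We have $z\in\lk(Q)$, and for every $t\in[0,T)$
\begin{equation}\label{chain}
\int_t^T\big[(z,E)+\wei\,\cE(z)+(\cf(z),B)\big]ds=-\Wei(t)\cE^*(p(t)).
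\end{equation}
\end{lemma}

\begin{proof}
If $\Pi\ne\mathrm{Id}$, then $z=p=\Pi z$ and $L^*\Pi=L^*$. So we may assume that $E=\Pi E$. The function $p(t)$ is the average of $-E/\wei$ over $(t,T)$ with respect to $\wei\,ds$. By Jensen's inequality,
\begin{equation}\label{jensen}
\Wei(t)\cE^*(p(t))\le\int_t^T\wei\,\cE^*(-E/\wei)\,ds .
\end{equation}
The right-hand side is bounded and tends to $0$ as $t\to T$. By \eqref{delta2}, $\cE(z(t))$ is locally bounded on $[0,T)$.

For a.e.\ $x$, the function $p(\cdot,x)$ is locally absolutely continuous and $\Wei\p_tp=E+\wei p$. Therefore
\[
\p_t\big(\Wei\ce^*(p)\big)=z\cdot E+\wei\big(z\cdot p-\ce^*(p)\big)=z\cdot E+\wei\ce(z).
\]
For $t<\tau<T$ this gives
\begin{equation}\label{chain2}
\int_t^\tau\big[(z,E)+\wei\,\cE(z)\big]ds=\Wei(\tau)\cE^*(p(\tau))-\Wei(t)\cE^*(p(t)).
\end{equation}
Since $-z\cdot E\le\frac12\wei\ce(z)+\frac12\wei\ce^*(-2E/\wei)$, relations \eqref{jensen} and \eqref{chain2} bound $\int_0^\tau\wei\,\cE(z)$ uniformly in $\tau$. Thus $z\in\lk(Q)$, and we can let $\tau\to T$ in \eqref{chain2}.

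It remains to show that $(\cf(z),B)=\Wei\,(\cf(z),L^*p)$ vanishes for a.e.\ $t$. Fix a time at which $L^*p\in L^\infty(\Omega)$ and apply \eqref{cons} to $p_\ve$. The functions $L^*p_\ve$ are uniformly bounded and converge a.e. Moreover,
\[
|\cf(\nabla\ce^*(p_\ve))|\lesssim1+\ce^*(p_\ve)\le1+(\ce^*(p))_\ve ,
\]
and the right-hand side converges in $L^1$. Vitali's theorem allows us to pass to the limit.
\end{proof}

The next estimate comes from a competitor in \eqref{J} that follows an admissible pair up to time $t$ and follows $z$ afterwards.

\begin{lemma}\label{l:key}
For every weight and every dual pair, $G_\wei(E,B)\ge\Wei(0)\cD(v_0,p(0))\ge0$. For every admissible pair on $[0,T]$ and every $t<T$,
\begin{equation}\label{key}
\int_0^t\wei\,(K_0-\tilde K)\,ds+\Wei(t)\big[K_0-\cE(u(t))\big]+\Wei(t)\,\cD(u(t),p(t))\le G_\wei(E,B).
\end{equation}
The three terms on the left are nonnegative.
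\end{lemma}

\begin{proof}
Taking $y=z$ in \eqref{J} and using \eqref{chain}, we find
\begin{equation}\label{upper}
J_\wei(E,B)\le\Wei(0)\big[(v_0,p(0))-\cE^*(p(0))\big].
\end{equation}
This is the first claim. For the second, take $y=u_\ve$ before time $t$ and $y=z$ after it. We have $\cf(u_\ve)\le M_\ve$ by Jensen's inequality, and $\wei I+2B\in\Lambda_+$. Hence
\[
J_\wei(E,B)\le(v_0,a(0))+\int_0^t\big[(u_\ve,E)+(M_\ve,B)+\wei\tilde K\big]ds-\Wei(t)\cE^*(p(t)).
\]
Insert \eqref{product} and let $\ve\to0$. The result is
\[
J_\wei(E,B)\le\int_0^t\wei\tilde K\,ds+\Wei(t)\big[(u(t),p(t))-\cE^*(p(t))\big],
\]
which is a rearrangement of \eqref{key}.
\end{proof}

\begin{theorem}[Sharp Dafermos' principle]\label{t:main}
Let $v_0$ be any datum.
\begin{enumerate}
\item[(i)] For every $T\in(0,\infty)$ there are admissible pairs on $[0,T]$, and
\begin{equation}\label{main}
\max_{(u,M)\ \mathrm{admissible}}\int_0^T(K_0-\tilde K)\,dt=\cG(v_0,T).
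\end{equation}
The value of $\cG$ does not change if only smooth $\wei$ and $a$ are allowed.
\item[(ii)] If $T_*>0$, there is a conservative solution $v$ on $[0,T_*)$, and every admissible pair coincides with $(v,\cf(v))$ before $T_*$. Moreover, $\cG(v_0,T)=0$ if and only if $T\le T_*$.
\item[(iii)] If $T_*<\infty$, there is a global admissible pair such that
\begin{equation}\label{slack}
\esssup_{s>t}\tilde K(s)<K_0\qquad\text{for every }t>T_*.
\end{equation}
Under the strong trace condition it can be chosen with $M\in L^\infty(0,\infty;L^1(\Omega))$.
\end{enumerate}
Consequently, Dafermos' principle holds on $[0,T]$ whenever $\cG(v_0,T)=0$. Under the strong trace condition it holds on $[0,T]$ if and only if $\cG(v_0,T)=0$.
\end{theorem}

\begin{proof}
\emph{Step 1: duality.} Let $\gamma$ be the infimum of $G_\wei(\p_ta,L^*a)$ over smooth $\wei\ge1$ and smooth $a$ with $a(T)=0$ and $\wei I+2L^*a\succeq0$. Lemma \ref{l:key} and the choice $\wei=1$, $a=0$ give $0\le\cG(v_0,T)\le\gamma\le TK_0$. Letting $t\to T$ in \eqref{key}, we see that $\int_0^T(K_0-\tilde K)\le\cG(v_0,T)$ for every admissible pair. To prove (i), it suffices to find an admissible pair with $\int_0^T(K_0-\tilde K)\ge\gamma$.

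For $(e,P)\in\R^n\times\Lambda$ put
\[
\chi(e,P)=\sup_y\big[-y\cdot e-\tfrac12\cf(y):P\big]\quad\text{if }P\succeq0,\qquad\chi(e,P)=+\infty\quad\text{otherwise}.
\]
This function is convex and positively homogeneous. If $P\succeq cI$ with $c>0$, then $\frac12\cf:P\ge c\ce$. So $\chi$ is finite, hence continuous, on the open set $\{P\succ0\}$.

On $X=C(Q;\R^n\times\Lambda)$ define $\Theta(E,P)=\int_Q\chi(E,P)$. For smooth $\wei\ge1$ and smooth $a$ with $a(T)=0$, define
\[
\Psi(\p_ta,\wei I+2L^*a)=(K_0+\kappa)\Wei(0)-(v_0,a(0)),
\]
and let $\Psi=+\infty$ elsewhere on $X$. The argument of $\Psi$ determines $a$ and then $\wei$, so $\Psi$ is well defined and convex. We have $\inf(\Theta+\Psi)=\gamma$. At $(0,I)$ both functionals are finite and $\Theta$ is continuous. The Fenchel--Rockafellar theorem \cite[Theorem 1.12]{Bre} therefore gives $\ell\in X^*$ with
\[
\inf(\Theta+\ell)+\inf(\Psi-\ell)=\gamma .
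\]
The first infimum is finite, so it is zero by homogeneity. Thus
\begin{equation}\label{sep}
\Theta+\ell\ge0,\qquad\Psi-\ell\ge\gamma .
\end{equation}
Write $\ell(E,P)=\int E\cdot d\mathsf u+\frac12\int P:d\mathsf M$ with finite measures $\mathsf u$, $\mathsf M$ on $Q$.

\emph{Step 2: the multiplier is an admissible pair.} Apply the first inequality in \eqref{sep} to $(\phi e,\phi P)$, where $\phi\ge0$ is continuous and $e$ and $P\succ0$ are constant. We obtain the inequality of measures
\[
e\cdot\mathsf u+\tfrac12P:\mathsf M\ge-\chi(e,P)\,dx\,dt .
\]
The singular parts satisfy $e\cdot\mathsf u^s+\frac12P:\mathsf M^s\ge0$ for all $e$. Hence $\mathsf u^s=0$ and $\mathsf M^s\ge0$. Let $u$ and $M^a$ be the densities of the absolutely continuous parts. Using a countable dense set of $(e,P)$, the continuity of $\chi$ and the convexity of $\cf:P$, we get, a.e.\ in $Q$ and for all $P\succ0$ in $\Lambda$,
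\[
\tfrac12P:M^a\ge\sup_e\big[-e\cdot u-\chi(e,P)\big]=\tfrac12P:\cf(u).
\]
Thus $\mathsf M\ge\cf(u)\,dx\,dt\ge0$.

The second inequality in \eqref{sep} reads
\[
(K_0+\kappa)\int_0^T\wei\,dt-\frac12\int_Q\wei\,d\tr\mathsf M-\Big[(v_0,a(0))+\int_Qu\cdot\p_ta+\int_QL^*a:d\mathsf M\Big]\ge\gamma .
\]
The bracket is linear in $a$, so it vanishes. Take $\wei=1+j\phi(t)$ with smooth $\phi\ge0$ and let $j\to\infty$. This shows that the time marginal of $\frac12\tr\mathsf M$ is at most $(K_0+\kappa)\,dt$. By \eqref{cone} we can disintegrate $\mathsf M=M(t)\,dt$, with $M(t)\ge\cf(u(t))$ and $\tilde K\le K_0$ a.e. In particular $u$ is essentially bounded in $\lk$. The vanishing of the bracket then provides a weakly continuous representative that satisfies \eqref{weak}. Finally, $\wei=1$ gives $\int_0^T(K_0-\tilde K)\ge\gamma$. This proves (i).

\emph{Step 3: restarting.} Every value $u(t)$ of an admissible pair is a datum with entropy at most $K_0$. Concatenating pairs on intervals of unit length, we obtain a global admissible pair for every datum. Hence any admissible pair can be \emph{restarted} at any time $t$: keep it on $[0,t]$ and continue with a global admissible pair for the datum $u(t)$. The new pair is global and admissible, and $\tilde K\le\cE(u(t))$ a.e.\ after $t$. In particular, it is enough to prove (ii) for global pairs.

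\emph{Step 4: proof of (ii).} Let $t<T_*$ and pick $T>t$ with $\cG(v_0,T)=0$. Restart a given admissible pair at $t$. By \eqref{main}, $(T-t)(K_0-\cE(u(t)))\le0$. So $\cE(u(t))=K_0$ on $[0,T_*)$, and therefore $M=\cf(u)$ there. This also applies to the average of two admissible pairs. Since $\ce$ is strictly convex, the two pairs coincide before $T_*$. Now \eqref{main} gives $\cG(v_0,T)=0$ for all finite $T\le T_*$. For $T>T_*$ we have $\cG(v_0,T)>0$ by the definition of $T_*$.

\emph{Step 5: proof of (iii).} For each $k\ge1$ we have $\cG(v_0,T_*+1/k)>0$. By \eqref{main}, there are an admissible pair and a time $s_k<T_*+1/k$ at which $\delta_k:=K_0-\cE(u(s_k))>0$. Restart this pair at $s_k$ and call the result $(u_k,M_k)$. The pair $\sum_k2^{-k}(u_k,M_k)$ is admissible, and its total entropy is at most $K_0-2^{-k}\delta_k$ a.e.\ after $T_*+1/k$. This gives \eqref{slack}. Under the strong trace condition, Proposition \ref{p:reg} makes the flux integrable.

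The last assertions of the theorem follow from (ii), and from (iii) with $t_0=T_*$ and $t_1=T$.
\end{proof}

\begin{remark}[Semicontinuity]\label{r:usc}
For fixed $\wei,E,B$, the defect $G_\wei(E,B)$ is either identically $+\infty$ or continuous as a function of $v_0\in\lk$. So $\cG(\cdot,T)$ is upper semicontinuous, and $\{v_0:T_*(v_0)\ge T\}$ is a $G_\delta$ set for every $T\le\infty$.
\end{remark}

\section{Uniqueness for the dual problem}\label{s:dual}

Following \cite{V25}, we call a weak solution $v$ on $[0,T]$ \emph{strong} if $\p_t(\Wei\mom)\in\lks(Q)$, $\Wei L^*\mom\in L^\infty(Q)$, and
\begin{equation}\label{sharp}
\p_t\mom+\Pi\big(L^*\mom:D\cf(v)\big)=0,\qquad\mom(0)=v_0^\#.
\end{equation}
This notion does not depend on the weight. The implication (b)$\Rightarrow$(a) below is the consistency theorem \cite[Theorem 4.1]{V25}; we include its short derivation from Lemma \ref{l:chain}.

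\begin{theorem}[Converse consistency and weak-strong uniqueness]\label{t:dual}
For a datum $v_0$ and a weight $\wei$, the following are equivalent:
\begin{enumerate}
\item[(a)] $G_\wei(E,B)=0$ for some dual pair;
\item[(b)] there is a strong solution $v$ on $[0,T]$ with $\wei I+2\Wei L^*\mom\succeq0$ a.e.
\end{enumerate}
In this case $J_\wei$ has exactly one maximizer, namely
\begin{equation}\label{plus}
B_+=\Wei L^*\mom,\qquad E_+=-\wei\mom-B_+:D\cf(v),
\end{equation}
and $\Pi E_+=\p_t(\Wei\mom)$. Moreover, every dual pair satisfies
\begin{equation}\label{stab}
\sup_{t<T}\Wei(t)\,\cD(v(t),p(t))\le\mathcal J_\wei(v_0,T)-J_\wei(E,B).
\end{equation}
\end{theorem}

\begin{proof}
Assume (b). By \eqref{sharp}, $\Pi E_+=\p_t(\Wei\mom)$, and $E_+\in\lks(Q)$ in both cases of Assumption \ref{a:cons}. The function $\Wei\mom\in W^{1,1}(0,T;L^1)$ vanishes at $T$, because $\mom$ is integrable and $1/\Wei$ is not. So $(E_+,B_+)$ is a dual pair, and \eqref{pz} gives $p=\mom$, $z=v$. By \eqref{plus}, $y=v$ is a critical point of the convex bracket in \eqref{J}. Hence equality holds in \eqref{upper}, and $G_\wei(E_+,B_+)=\Wei(0)\cD(v_0,v_0^\#)=0$.

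Now fix an admissible pair $(u,M)$ on $[0,T]$, and let $(E,B)$ be any dual pair with $G_\wei(E,B)=0$. By \eqref{key}, $\cE(u(t))=K_0$ and $p(t)=u(t)^\#$ for all $t<T$. Thus $u=z$ is a weak solution and $B=\Wei L^*u^\#$. Equality holds in \eqref{upper}, so $y=u$ minimizes the bracket in \eqref{J} at a.e.\ point. Therefore
\[
E=-\wei u^\#-B:D\cf(u).
\]
Applying $\Pi$ and using $\Pi E=\p_t(\Wei u^\#)$, we obtain \eqref{sharp} for $u$. This proves (b).

We have also expressed $(E,B)$ through $u$, which was chosen independently of $(E,B)$. So at most one dual pair has zero defect. Since $G_\wei\ge0$, under (a) this pair is the only maximizer. For a solution $v$ as in (b) it is the pair \eqref{plus}, whence $u=v$. Finally, \eqref{stab} follows from \eqref{key}.
\end{proof}

\begin{remark}[Strong solutions live before $T_*$]
Let $v$ be a strong solution on $[0,T]$ and let $T_1<T$. Then $L^*\mom$ is bounded on $[0,T_1]\times\Omega$. As in \cite[Remark 4.2]{V25}, condition (b) holds on $[0,T_1]$ with $\wei(t)=e^{\gamma(T_1-t)}\ge1$ and $\gamma$ large. Hence $T\le T_*$, and Theorem \ref{t:main} contains \cite[Theorem 4.3]{V25}.
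\end{remark}

\section{The Osgood threshold}\label{s:osg}

We measure the regularity of a datum $w$ by the nonincreasing function
\[
\lambda_w(s)=\inf\big\{\lambda\ge0:\ \cD(w,p)<s\ \text{and}\ \lambda I+2L^*p\succeq0\ \text{for some smooth }p=\Pi p\big\},\qquad s>0.
\]
It is finite, as $p=(w^\#)_\ve$ shows, and it is bounded if $L^*w^\#$ is bounded from below. By a \emph{gauge} we mean a nonincreasing function $\omega:(0,1]\to[1,\infty)$. It is an \emph{Osgood gauge} if
\[
\int_0^1\frac{ds}{s\,\omega(s)}=\infty .
\]
For any $m>0$ this is equivalent to $\sum_k1/\omega(2^{-mk})=\infty$. The property is unaffected by substitutions $s\mapsto cs^m$ near $0$.

\begin{theorem}[Necessity]\label{t:nec}
Let $v$ be a conservative solution on $[0,T)$, where $T\le T_*$ is finite. If the gauge $\omega$ is not Osgood, then
\[
\liminf_{s\to0}\frac{\lambda_{v(t)}(s)}{\omega(s)}=0\qquad\text{for a.e. }t\in(0,T).
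\]
\end{theorem}

\begin{proof}
For smooth $p$, the function $t\mapsto\cD(v(t),p)$ is continuous. So $t\mapsto\lambda_{v(t)}(s)$ is upper semicontinuous, and the set
\[
S=\{t\in[0,T']:\ \lambda_{v(t)}(s)\ge c\,\omega(s)\text{ for all }s\le s_0\}
\]
is closed for any $T'<T$, $c>0$ and $s_0\in(0,1)$. It suffices to prove that $|S|=0$.

Let $0<\eta<s_0(T-T')$. By Theorem \ref{t:main}, there are a smooth weight $\wei\ge1$ and a smooth dual pair with $G_\wei(E,B)<\eta$. Put $y(t)=\eta/\Wei(t)$. On $[0,T']$ we have $y\le\eta/(T-T')<s_0$. By \eqref{key}, $\cD(v(t),p(t))<y(t)$. The constraint $\wei I+2B\succeq0$ says that $(\wei/\Wei)I+2L^*p\succeq0$. Hence
\[
\lambda_{v(t)}(y(t))\le\frac{\wei(t)}{\Wei(t)}=\frac{y'(t)}{y(t)} .
\]
It follows that
\[
c\,|S|\le\int_0^{T'}\frac{y'\,dt}{y\,\omega(y)}\le\int_0^{\eta/(T-T')}\frac{ds}{s\,\omega(s)} .
\]
The right-hand side tends to $0$ with $\eta$.
\end{proof}

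For the converse we use approximate solutions of \eqref{sharp}. They are needed only along a sufficiently large set of scales.

\begin{lemma}\label{l:osg}
Let $v$ be a conservative solution on $[0,T]$, let $\theta>0$, and let $0\le g\in L^1(0,T)$. Let $\mathcal N\subset\mathbb N$ and $\omega_k\ge1$ satisfy $\sum_{k\in\mathcal N}1/\omega_k=\infty$. Suppose that for $k\in\mathcal N$ there are $p_k\in\bigcap_jW^{1,1}(0,T;C^j(\Omega))$ such that $\omega_kg\,I+2L^*p_k\succeq0$ a.e.\ and
\[
\sup_{t\le T}\|p_k-\mom\|_{\ce^*}+\int_0^T\|r_k\|_{\ce^*}\,dt\lesssim2^{-\theta k},\qquad r_k:=\p_tp_k+\Pi\big(L^*p_k:D\cf(v)\big).
\]
Then $T\le T_*$.
\end{lemma}

\begin{proof}
Let $(u,M)$ be admissible on $[0,T]$. Put $\delta_k=2^{-\theta k}$ and
\[
Y=(v-u,\mom),\qquad Y_k=(v-u,p_k),\qquad R=M-\cf(v)-D\cf(v)(u-v).
\]
The functions $Y_k$ are absolutely continuous and $|Y-Y_k|\lesssim\delta_k$. So $Y$ is continuous, and $Y(0)=0$. By \eqref{growth} and convexity, $R(t)$ is a finite measure and $R(t)\ge0$. Taking the trace, we get
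\begin{equation}\label{trR}
0\le\tfrac12(R,I)=\tilde K-K_0+Y\le Y\qquad\text{a.e.}
\end{equation}
By \eqref{weak} and $\Pi(v-u)=v-u$,
\[
Y_k'=-(R,L^*p_k)+(v-u,r_k)\le\omega_kgY+C\|r_k\|_{\ce^*}.
\]
Hence there is $C_1>0$ such that
\begin{equation}\label{gron}
Y(t)\le Y(s)+C_1\delta_k+\omega_k\int_s^tgY,\qquad s<t,\quad k\in\mathcal N.
\end{equation}

Suppose that $Y\not\equiv0$. Define $A$ by $A(1-2^{-\theta})=2C_1$. For all large $k\in\mathbb N$, let $\tau_k$ be the first time at which $Y=A\delta_k$. These times decrease, and $Y\le A\delta_k$ on $[0,\tau_k]$. For large $k\in\mathcal N$, inequality \eqref{gron} on $[\tau_{k+1},\tau_k]$ gives
\[
\int_{\tau_{k+1}}^{\tau_k}g\ge\frac{C_1}{A\,\omega_k}.
\]
Summing over $k$ contradicts $g\in L^1$. So $Y\equiv0$, and \eqref{trR} gives $\tilde K=K_0$ a.e. By \eqref{main}, $\cG(v_0,T)=0$.
\end{proof}

For H\"older continuous $w$, the function $\lambda_w$ can be computed by mollification. Let $\mu_w(\ve)$ be the least $\lambda\ge0$ such that $\lambda I+2L^*(w^\#)_\ve\succeq0$.

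\begin{lemma}\label{l:moll}
Let $w$ be a datum in $C^\theta(\Omega)$, $0<\theta<1$. There is $m>0$, depending only on $L$, such that
\[
\lambda_w(C\ve^\theta)\le\mu_w(\ve)\le\lambda_w(\ve^m)+C,\qquad0<\ve\le1.
\]
The constant $C$ is uniform on bounded subsets of $C^\theta$.
\end{lemma}

\begin{proof}
For $p=(w^\#)_\ve$, convexity gives $\cD(w,p)\le(\nabla\ce^*(p)-w,p-w^\#)\lesssim\ve^\theta$. This is the first inequality.

Next let $\cD(w,p)<s\le1$. Since $\nabla\ce$ is locally Lipschitz, for $|\eta|\le1$ we have pointwise
\[
\ce(w)+\ce^*(p)-w\cdot p\ge\ce(w)-\ce(w+\eta)+\eta\cdot p\ge\eta\cdot(p-w^\#)-C|\eta|^2.
\]
Take $\eta$ of length $\sqrt s$ in the direction of $p-w^\#$ and integrate. This yields $\|p-w^\#\|_{L^1}\lesssim\sqrt s$. Choose $m$ so that $\|L^*f_\ve\|_{L^\infty}\lesssim\ve^{-m/2}\|f\|_{L^1}$, and let $s=\ve^m$. Then $L^*(p-w^\#)_\ve$ is bounded uniformly in $\ve$. Since $\lambda I+2L^*p\succeq0$ implies $\lambda I+2L^*p_\ve\succeq0$, the second inequality follows.
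\end{proof}

\begin{theorem}[Sufficiency]\label{t:suf}
Let $v$ be a conservative solution on $[0,T]$ with $\sup_t\|v(t)\|_{C^\theta}<\infty$ for some $\theta\in(0,1)$. Assume that $L^*\mom\in L^1(0,T;L^\nu)$, where $L^\nu\subset\lks$, and that \eqref{sharp} holds. If
\[
\lambda_{v(t)}(s)\le g(t)\,\omega(s)\qquad\text{for a.e. $t$ and all }s\le1,
\]
with $g\in L^1(0,T)$ and an Osgood gauge $\omega$, then $T\le T_*$.
\end{theorem}

\begin{proof}
Let $\ve=2^{-k}$, $p_k=(\mom)_\ve$ and $\omega_k=\omega(\ve^m)$. Then $|p_k-\mom|\lesssim\ve^\theta$. By Lemma \ref{l:moll}, $\omega_k(g+C)I+2L^*p_k\succeq0$. Mollifying \eqref{sharp}, we find
\[
r_k=\Pi\int\rho_\ve(y)\,L^*\mom(\cdot-y):\big[D\cf(v)-D\cf(v(\cdot-y))\big]\,dy .
\]
So $\|r_k\|_{\ce^*}\lesssim\ve^\theta\|L^*\mom\|_{L^\nu}$, and Lemma \ref{l:osg} applies with $\mathcal N=\mathbb N$.
\end{proof}

\section{Applications}\label{s:app}

All the results above apply to the GKdV, NLS and NLKG equations as formulated in \cite{V25}. We now treat two situations in which the necessary and the sufficient conditions match.

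\subsection{NLKG on the circle}
Let $d=1$ and $q\ge\frac12$, and consider
\[
\p_{tt}\psi-\p_{xx}\psi+f(\psi)=0,\qquad f(\psi)=\psi+|\psi|^{2q}\psi,\qquad(\psi,\p_t\psi)|_{t=0}=(\psi_0,\psi_1).
\]
Set $v=(\psi,\p_x\psi,\p_t\psi)\in\mathbb C^3=\R^6$. In \cite{V25} this equation is written in the form \eqref{eq}, so that Assumptions \ref{a:flux} and \ref{a:cons} hold with $\Pi=\mathrm{Id}$ and
\begin{gather*}
\ce(y)=\frac{|y|^2}2+\frac{|y_1|^{2q+2}}{2q+2},\qquad y^\#=(f(y_1),y_2,y_3),\\
L^*p:\cf(y)=-p_3\cdot f(y_1)-\p_xp_3\cdot y_2+(p_1-\p_xp_2)\cdot y_3 .
\end{gather*}
The matrix $L^*p$ has zero diagonal. Its nonzero entries are, up to fixed factors, the components of $p_3$, $\p_xp_3$ and $p_1-\p_xp_2$.

\begin{theorem}[NLKG]\label{t:kg}
Let $(\psi_0,\psi_1)\in H^2\times H^1$ and
\[
\varpi(\ve)=1+\sup_{\ve\le\eta\le1}\big(\|(\psi_0'')_\eta\|_{L^\infty}+\|(\psi_1')_\eta\|_{L^\infty}\big).
\]
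If $\varpi$ is an Osgood gauge, Dafermos' principle holds on every interval $[0,T]$. Otherwise it fails on every interval $[0,T]$.
\end{theorem}

\begin{proof}
Since $H^1(\mathbb T)\subset L^\infty$, the usual contraction argument and energy conservation give a global solution $\psi\in C_tH^2\cap C^1_tH^1$. Fix $T$. On $[0,T]$ the corresponding $v$ is conservative and bounded in $H^1\subset C^{1/2}$, and $L^*\mom$ is bounded in $L^2\subset\lks$. System \eqref{sharp} reads
\[
\p_tf(\psi)=Df(\psi)\p_t\psi,\qquad\p_t\p_x\psi=\p_x\p_t\psi,\qquad\p_{tt}\psi=\p_{xx}\psi-f(\psi),
\]
so it is satisfied.

The functions $Z_\pm=\p_{tx}\psi\pm\p_{xx}\psi$ solve $(\p_t\mp\p_x)Z_\pm=-\p_xf(\psi)$, and the right-hand side is bounded on $Q$. Hence $\|(Z_\pm(t))_\ve\|_{L^\infty}=\|(Z_\pm(0))_\ve\|_{L^\infty}+O(1)$. The norm of a trace-free symmetric matrix is comparable to minus its least eigenvalue. Therefore
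\[
1+\mu_{v(t)}(\ve)\asymp1+\|(\psi_0'')_\ve\|_{L^\infty}+\|(\psi_1')_\ve\|_{L^\infty}
\]
uniformly in $t\le T$ and $\ve\le1$. By Lemma \ref{l:moll} and the monotonicity of $\lambda_{v(t)}$,
\[
\varpi(s^{1/m})\lesssim1+\lambda_{v(t)}(s)\lesssim\varpi(cs^2),\qquad s\le1,
\]
for some $c\in(0,1]$.

If $\varpi$ is Osgood, Theorem \ref{t:suf} gives $T\le T_*$. If it is not, then $\varpi(0+)=\infty$, and Theorem \ref{t:nec} with $\omega(s)=\varpi(s^{1/m})$ excludes $T_*>0$. Theorem \ref{t:main} completes the proof.
\end{proof}

\begin{remark}[Examples and generic data]
Let $\psi_1=0$, and let $\psi_0''$ equal $|\log|x||^\beta$ near $0$, $\beta>0$, and be smooth elsewhere. Then $\varpi(\ve)\asymp1+|\log\ve|^\beta$, and Dafermos' principle holds if and only if $\beta\le1$. The failure for $\beta>1$ concerns subsolutions; the equation itself is well posed.

By Theorem \ref{t:kg} and Remark \ref{r:usc}, the principle holds for all times on a dense $G_\delta$ subset of the energy space $H^1\times L^2$. A strong solution requires $\psi_0'',\psi_1'\in L^\infty$, which is a meagre condition. Generic uniqueness results of this kind for the planar Euler equations are in \cite{Lions,Gal}.
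\end{remark}

\subsection{Incompressible Euler}
Let $d\ge2$, let $\Pi$ be the Leray projector, and let $\cf(y)=y\otimes y$ and $L=-\Pi\di$. Then $L^*=\sym\Pi$ is trace-free, $w^\#=w$, and $\cD(w,p)=\frac12\|w-p\|_{L^2}^2$. An \emph{admissible weak solution} is a weakly continuous weak solution with $\|v(t)\|_{L^2}\le\|v_0\|_{L^2}$ for all $t$. We call $v_0$ \emph{wild} if it has infinitely many of them on every interval $[0,T]$.

We use the convex integration theorem of De Lellis and Sz\'ekelyhidi \cite{DLS} in its periodic form \cite[Theorem 2]{W11}. There it is phrased through the trace-free part of $\bar M$ and the energy density $\frac12\tr\bar M$. The mean of $\bar u$ can be removed by a Galilean transformation.

\begin{proposition}[\cite{DLS,W11}]\label{p:ci}
Let $\bar u:[0,\infty)\to L^2$ be weakly continuous and solenoidal. Suppose that $\bar u$ and a symmetric matrix field $\bar M$ are smooth for $t>0$ and satisfy there $\p_t\bar u=L\bar M$ and $\bar M\succ\bar u\otimes\bar u$, with $\sup_t(\bar M(t),I)<\infty$. Then the Euler equations have a weakly continuous weak solution $w$ with $w(0)=\bar u(0)$ and $|w(t)|^2=\tr\bar M(t)$ a.e.\ in $\Omega$ for every $t>0$.
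\end{proposition}

\begin{corollary}[Branching time]\label{c:branch}
For every solenoidal $v_0\in L^2$, all admissible weak solutions coincide before $T_*$. If $T_*<\infty$, there is a continuum of global ones that are pairwise distinct at every $t>T_*$. In particular, $v_0$ is wild if and only if $\cG(v_0,T)>0$ for all $T>0$.
\end{corollary}

\begin{proof}
The first claim is part of Theorem \ref{t:main}(ii). For the second, take the pair $(u,M)$ from Theorem \ref{t:main}(iii). It is a weak solution before $T_*$, so it suffices to continue from $u(T_*)$ with energy at most $K_0$. Shift time so that this continuation starts at $t=0$. The function $\sigma(t)=K_0-\esssup_{s>t}\tilde K(s)$ is bounded, nondecreasing and positive for $t>0$. Choose $\ve\in C^\infty(0,\infty)$ with $\ve(0+)=0$ and $0<\ve'\le c\sigma$, where $c$ is small.

Let $\mathbb E$ denote the average over $(\tau,y)$ with respect to a smooth probability density compactly supported in $(0,1)\times\{|y|<1\}$. Evaluating $u$ and $M$ at $(t+\ve(t)\tau,\,x-\ve(t)y)$, put
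\[
\bar u=\mathbb E\,u,\qquad\bar M=\mathbb E\big[(1+\ve'\tau)M+\ve'(u\otimes y+y\otimes u)+\ve'(\tr M+2)I\big].
\]
These are space-time convolutions with smooth kernels depending smoothly on $t>0$, so they are smooth. Also $\bar u(t)\rightharpoonup u(0)$ as $t\to0$. Since $y\cdot\nabla u=\Pi\di(u\otimes y+y\otimes u)$ and $L$ annihilates scalar multiples of $I$,
\[
\p_t\bar u=\mathbb E\big[(1+\ve'\tau)LM-\ve'\,y\cdot\nabla u\big]=L\bar M .
\]
We have $u\otimes y+y\otimes u\succeq-(|u|^2+1)I\succeq-(\tr M+1)I$. By Jensen's inequality, $\bar M\succeq\bar u\otimes\bar u+\ve'I$. Finally,
\[
\bar K(t):=\tfrac12(\bar M(t),I)\le K_0-\sigma(t)+C\ve'(t)<K_0
\]
for small $c$, with $C$ depending only on $d$ and $K_0$.

For $\alpha\in[0,1]$, apply Proposition \ref{p:ci} to $\bar u$ and $\bar M+\frac{2\alpha}d(K_0-\bar K)I$. The resulting solutions have energy $\bar K(t)+\alpha(K_0-\bar K(t))\le K_0$ at every $t>0$, and these values are distinct for distinct $\alpha$.
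\end{proof}

\begin{remark}[Comparison with \cite{GE}]
Theorem \ref{t:main} and Corollary \ref{c:branch} imply that every datum has a global admissible weak solution. This is the main result of \cite{GE}. We claim no priority for it, nor for the passage from a dissipating subsolution to weak solutions. What we add is the dual formula for the branching time, which leads to the next theorem.
\end{remark}

\begin{theorem}[Osgood criterion for the Euler equations]\label{t:stat}\leavevmode
\begin{enumerate}
\item[(i)] Let $v:[0,T]\to L^2$ be a weakly continuous weak solution. If $\lambda_{v(t)}\le\omega$ on $(0,1]$ for all $t$, with an Osgood gauge $\omega$, then $v$ is conservative and $T\le T_*$. In particular, $v$ is the only admissible weak solution on $[0,T]$ with its datum.
\item[(ii)] Let $v_0\in L^2$ be a stationary weak solution. If
\[
\int_0^1\frac{ds}{s\,(1+\lambda_{v_0}(s))}=\infty,
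\]
then $T_*=\infty$, and $v\equiv v_0$ is the only admissible weak solution. Otherwise $T_*=0$, and $v_0$ is wild.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $\omega_k=\omega(2^{-(d+4)k})$ and $\mathcal N=\{k:\omega_k\le2^{k/4}\}$. The sum of $1/\omega_k$ over $k\notin\mathcal N$ is finite, so the sum over $\mathcal N$ is infinite. Fix $k\in\mathcal N$ and a time $t$, and let $\ve=2^{-k}$. The constants below are independent of $k$ and $t$.

Write $v(t)=p+e$, where $p$ is smooth and solenoidal, $\sym p\succeq-\omega_kI$, and $\|e\|_{L^2}\lesssim\ve^{2+d/2}$. Since $\sym p$ is trace-free, $\|\sym p\|_{L^\infty}\lesssim\omega_k$. By Korn's inequality, $\|\nabla p\|_{L^4}\lesssim\omega_k$. The map $f\mapsto\nabla f_\ve$ has norm $O(\ve^{-1-d/2})$ from $L^2$ to $L^\infty$ and from $L^1$ to $L^2$. Hence
\begin{equation}\label{e1}
\|\sym v_\ve\|_{L^\infty}\lesssim\omega_k,\qquad\|v-v_\ve\|_{L^2}\lesssim\ve\omega_k .
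\end{equation}
For the same reason, the commutator $\Gamma(w)=\di\big(w_\ve\otimes w_\ve-(w\otimes w)_\ve\big)$ satisfies
\[
\|\Gamma(v)-\Gamma(p)\|_{L^2}\lesssim\ve^{-1-d/2}\|e\|_{L^2}\big(\|v\|_{L^2}+\|p\|_{L^2}\big)\lesssim\ve .
\]
As in \cite{CET}, with $\delta_yp=p(\cdot-y)-p$ we have
\[
\Gamma(p)=(p_\ve-p)\cdot\nabla p_\ve-\int\big(\nabla\rho_\ve(y)\cdot\delta_yp\big)\,\delta_yp\,dy ,
\]
so $\|\Gamma(p)\|_{L^2}\lesssim\ve\|\nabla p\|_{L^4}^2$. Altogether,
\begin{equation}\label{e2}
\|\Gamma(v)\|_{L^2}\lesssim\ve\omega_k^2\le2^{-k/2}.
\end{equation}

We have $\frac d{dt}\frac12\|v_\ve\|_{L^2}^2=(v_\ve,\Gamma(v))$. Letting $k\to\infty$ in $\mathcal N$, we see that $v$ is conservative. For $p_k=v_\ve$, the residual in Lemma \ref{l:osg} is
\[
r_k=\p_tv_\ve+2\Pi\big[(\sym v_\ve)v\big]=\Pi\Gamma(v)+2\Pi\big[(\sym v_\ve)(v-v_\ve)\big].
\]
By \eqref{e1} and \eqref{e2}, the lemma applies with $\theta=\frac12$ and a constant $g$. Uniqueness follows from Theorem \ref{t:main}(ii) and weak continuity.

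(ii) Let $\omega=1+\lambda_{v_0}$. If $\omega$ is Osgood, apply (i) for every $T$. Otherwise $\omega(0+)=\infty$, so $\lambda_{v_0}(s)/\omega(s)\to1$ as $s\to0$. Theorem \ref{t:nec}, applied to the conservative solution $v\equiv v_0$, forces $T_*=0$. By Corollary \ref{c:branch}, $v_0$ is wild.
\end{proof}

\begin{remark}[Logarithmic shear flows]
Let $v_0=b(x_1)e_2$, where $b'$ equals $|\log|x_1||^\beta$ near $0$, $\beta>0$, and is smooth elsewhere. By Lemma \ref{l:moll}, $\lambda_{v_0}(s)\asymp|\log s|^\beta$ for small $s$. So $v_0$ is wild if and only if $\beta>1$. Each of these fields belongs to all the spaces $C^{1-\delta}$, $\delta>0$, and $W^{1,p}$, $p<\infty$, and its gradient grows more slowly in frequency than the hypotheses of \cite{CZZ} allow.
\end{remark}

\appendix
\section{Making the flux integrable}\label{app}

\begin{lemma}\label{l:S}
Under the strong trace condition there is a finite $\Lambda$-valued measure $S$ on $\Omega$ such that $S\ge I\delta_0$ and $LS=0$.
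\end{lemma}

\begin{proof}
Consider the subspace of $C(\Omega;\Lambda)$ formed by the functions $kI+L^*\zeta$ with $k\in\R$ and $\zeta$ smooth. Assign to such a function the number $cNk-\tr(L^*\zeta)(0)$.

Suppose that $kI+L^*\zeta\succeq0$. Then $k\ge0$, since otherwise $L^*\zeta\succ0$, which the strong trace condition with $k=0$ forbids. Hence $L^*\zeta\preceq ckI$, and the assigned number is nonnegative. Applying this to a function and to its negative, we see that the assignment is a well-defined positive linear functional.

The subspace contains the interior point $I$ of the cone $C(\Omega;\Lambda_+)$. By Krein's extension theorem, the functional is given by a measure $R\ge0$. Then $(R+I\delta_0,L^*\zeta)=0$ for all $\zeta$, and we take $S=R+I\delta_0$.
\end{proof}

If $L^*$ is trace-free, one can simply take $S=I\delta_0$.

\begin{proposition}\label{p:reg}
Assume the strong trace condition. Let $(u,M)$ be a global admissible pair that satisfies \eqref{slack} and has $M=\cf(u)$ before $T_*$. Then there is another such pair with flux in $L^\infty(0,\infty;L^1(\Omega))$.
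\end{proposition}

\begin{proof}
Let $t_0=\infty$ and $t_j=T_*+1/j$ for $j\ge1$, and put $I_j=(t_{j+1},t_j)$ for $j\ge0$. By \eqref{slack}, $\tilde K\le K_0-\sigma_j$ a.e.\ on $I_j$ with some $\sigma_j>0$. Let $\theta_j\in(0,1)$ be a decreasing sequence, to be fixed below. Put $d_j=u(t_j)-u(t_{j+1})$ for $j\ge1$, and $d_0=0$. Choose $\ve_j$ so small that
\[
\|u(t_{j+1})-(u(t_{j+1}))_{\ve_j}\|_\ce+\|d_j-(d_j)_{\ve_j}\|_\ce\le2^{-j-1}\theta_j .
\]
Let $M^1=M$ before $T_*$ and $M^1=M_{\ve_j}$ on $I_j$. Define $u^1(t)=v_0+\int_0^tLM^1\,ds$ in the sense of distributions.

For $t\in I_k$ we have
\[
u^1(t)=u(T_*)+\sum_{j>k}(d_j)_{\ve_j}+\big(u(t)-u(t_{k+1})\big)_{\ve_k},\qquad u(t_{k+1})=u(T_*)+\sum_{j>k}d_j .
\]
Therefore $u^1(t)=(u(t))_{\ve_k}+g_k$, where
\[
g_k=u(t_{k+1})-(u(t_{k+1}))_{\ve_k}+\sum_{j>k}\big((d_j)_{\ve_j}-d_j\big),\qquad\|g_k\|_\ce\le\theta_k .
\]
In particular $u^1$ is bounded in $\lk$, and hence weakly continuous.

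On $I_k$ write $y=(u(t))_{\ve_k}$ and put $f=\theta_k\tr\cf(y+g_k/\theta_k)\ge0$. Set $f=0$ before $T_*$. Convexity, the inequalities $0\le\cf(y)\le M^1$ and \eqref{cone} give
\[
\cf(u^1)\le(1-\theta_k)\cf(y)+\theta_k\cf(y+g_k/\theta_k)\le M^1+fI .
\]
Since $\cE(y)\le K_0$ and $\cE(g_k/\theta_k)\le1$, estimate \eqref{delta2} yields $\int_\Omega f\le C\theta_k$, with $C$ independent of $k$ and of the sequence $(\theta_j)$.

Let $M^2=M^1+f*S$, with $S$ from Lemma \ref{l:S} and convolution in $x$. This flux is integrable, $LM^2=LM^1$, and $M^2\ge\cf(u^1)$. On $I_k$ the total entropy of $(u^1,M^2)$ is at most $K_0-\sigma_k+C'\theta_k$, where $C'=\frac12C\,(S,I)$. It remains to choose the $\theta_k$ so that $C'\theta_k\le\sigma_k/2$.
\end{proof}

\end{document}
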